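# Borel–Weil factorization for super Grassmannians from one Casimir eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sam's factorization theorem says that, in a certain range, the cohomology of $\mathbf S_\alpha\mathcal Q\otimes\mathbf S_\beta\mathcal R^*$ on a super Grassmannian is free over the cohomology of the structure sheaf, generated by an irreducible rational Schur functor. We give a short proof, in the whole range, using the quadratic Casimir element and the classical theorem of Bott. The theorem as stated by Sam also asserts that these bundles are $\mathcal J$-formal. We show that this clause is false in general and determine exactly when it holds.

## 1. Introduction

We work over $\mathbb C$. Let $V=V_0\oplus V_1$ be a superspace of dimension $m|n$, and put $G=GL(V)$ and $\mathfrak g=\mathfrak{gl}(V)$. Let $X=\mathrm{Gr}(p|q,V)$, with tautological sequence $0\to\mathcal R\to\mathcal O_X\otimes V\to\mathcal Q\to0$. For partitions $\alpha,\beta$ put
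$$
A=H^\bullet(X,\mathcal O_X),\qquad \mathcal E=\mathbf S_\alpha\mathcal Q\otimes\mathbf S_\beta\mathcal R^*,\qquad M=\mathbf S_\alpha V\otimes\mathbf S_\beta V^*.
$$
Let $L=\mathbf S_{[\alpha;\beta]}V$ be the rational Schur functor, a quotient of $M$ whose definition is recalled in §2.

**Theorem A.** *Assume one of the following:*

1. $m-n-\ell(\alpha)\ge p-q\ge\ell(\beta)$;
2. $n-m-\alpha_1\ge q-p\ge\beta_1$.

*Then:*

- **(a)** *$G$ acts trivially on $A$.*
- **(b)** *The canonical map $\mathcal O_X\otimes M\to\mathcal E$ is surjective on cohomology and induces a $G$-equivariant isomorphism of graded $A$-modules $A\otimes L\cong H^\bullet(X,\mathcal E)$.*
- **(c)** *$L\cong H^0(X,\mathcal E)$ is an irreducible $G$-module.*

### Previous work

Theorem A is due to Sam [S, Theorems 5.2 and 4.7], and his is the only proof I know of. It takes (a) from Sam and Snowden [SS], who identify $A$ with the singular cohomology ring of an ordinary Grassmannian. For (b), it relates the cohomology to Tor groups of auxiliary varieties. These are studied through complete intersections, splitting rings, discriminants and rational singularities. For (c), it uses a determinantal character formula, the results of Comes and Wilson [CW] on Deligne's category, and the classification of central characters. See [H] for more on irreducible mixed tensors.

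### What is new

The proof in §3 needs none of that machinery and no result of [S] or [SS]. Part (a) is a short application of Bott's theorem. Parts (b) and (c) both come from one count of boxes in Young diagrams. It shows that $\mathcal E$ is the top eigensheaf of a Casimir operator on $\mathcal O_X\otimes M$, and that $L$ is the top eigenspace of the same operator on $M$.

The statement in [S] has one more clause, which needs a correction. Let $\mathcal J\subset\mathcal O_X$ be the ideal generated by the odd functions. The bundle $\mathcal E$ is called *$\mathcal J$-formal* if the spectral sequence $H^\bullet(\operatorname{gr}\mathcal E)\Rightarrow H^\bullet(X,\mathcal E)$ of the $\mathcal J$-adic filtration degenerates on its first page. Theorem 5.2 of [S] asserts that this always holds under (1) or (2). The correct statement is the following.

**Theorem B.** *Under (1), $\mathcal E$ is $\mathcal J$-formal if and only if $q\in\{0,n\}$ or $\ell(\alpha)+\ell(\beta)\le1$. Under (2), it is $\mathcal J$-formal if and only if $p\in\{0,m\}$ or $\alpha_1+\beta_1\le1$.*

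Section 4 begins with a short counterexample to the original clause. The argument in [S, §5.5] passes through the vanishing of the odd-degree cohomology of $\operatorname{gr}\mathcal E$, which fails in that example. So our proof of Theorem A also closes a gap. It does not depend on §4.

### Sources of the ideas

The use of the Casimir element in Borel–Weil theory goes back to Kostant [Ko]. Splitting a trivial bundle by means of the centre of the enveloping algebra is a device of Beilinson and Bernstein [BB]. For supergroups, central characters are used in this way by Penkov [P] and by Gruson and Serganova [GS]. Our Lemma 3 is the quadratic case of a lemma in [GS, §3]. The Bott computation in Lemma 1 is essentially Kapranov's [Ka].

## 2. Conventions and standard facts

### Schur functors

Let $W$ be a superspace with homogeneous basis $(w_i)$, and write $|i|$ for the parity of $w_i$. Put $\operatorname{sdim}W=\dim W_0-\dim W_1$. For a partition $\lambda$ of $r$, the space $\mathbf S_\lambda W$ is the multiplicity space of the Specht module $\Sigma_\lambda$ in $W^{\otimes r}$. We write $(i,j)\in\lambda$ for the box in row $i$ and column $j$.

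The *trace part* of $W^{\otimes r}\otimes (W^*)^{\otimes s}$ is the sum of the images of the $rs$ maps that insert the invariant tensor $\omega=\sum w_i\otimes w_i^*$. The space $\mathbf S_{[\lambda;\mu]}W$ is the multiplicity space of $\Sigma_\lambda\otimes\Sigma_\mu$ in the quotient by the trace part. The branching rule for symmetric groups gives the presentation
$$
\bigoplus_{\lambda^-,\,\mu^-}\mathbf S_{\lambda^-}W\otimes\mathbf S_{\mu^-}W^*\longrightarrow\mathbf S_\lambda W\otimes\mathbf S_\mu W^*\longrightarrow\mathbf S_{[\lambda;\mu]}W\longrightarrow0,\tag{2.1}
$$
where $\lambda^-$ and $\mu^-$ are obtained by removing one box. This agrees with the definition in [S, §4].

We use the Cauchy and Pieri formulas and the following textbook facts.

**(F1)** $\mathbf S_\lambda W$ is zero or an irreducible highest weight $\mathfrak{gl}(W)$-module, and it is nonzero if $\ell(\lambda)\le\dim W_0$ [BR]. Hence $\mathbf S_\lambda W\otimes\mathbf S_\mu (W')^*$ is zero or irreducible over $\mathfrak{gl}(W)\times\mathfrak{gl}(W')$.

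**(F2)** $\mathbf S_\nu(W\oplus W')=\bigoplus(\mathbf S_\lambda W\otimes\mathbf S_\mu W')^{\oplus c^\nu_{\lambda\mu}}$. If $c^\nu_{\lambda\mu}\neq0$, then $|\nu|=|\lambda|+|\mu|$, both $\lambda$ and $\mu$ are contained in $\nu$, and $\nu^T\le\lambda^T+\mu^T$ in dominance order [Mac, Ch. I].

**(F3)** The sum of all transpositions acts on $\Sigma_\lambda$ by the scalar $\sum_{(i,j)\in\lambda}(j-i)$ [Mac, §I.7].

### Geometry

**(F4) Bott's theorem** [W, §4.1]. On the ordinary Grassmannian $\mathrm{Gr}(p,\mathbb C^m)$, consider $\mathbf S_\gamma\mathcal Q\otimes\mathbf S_\eta\mathcal R$, where $\gamma\in\mathbb Z^{m-p}$ and $\eta\in\mathbb Z^p$ are weakly decreasing. Put $\rho=(m,\dots,1)$, and call $z=(\gamma,\eta)+\rho$ the *Bott sequence* of the bundle. If $z$ has a repeated entry, all cohomology vanishes. Otherwise the cohomology lies in the single degree $\operatorname{inv}(z)=\#\{i<j:z_i<z_j\}$. There it is the irreducible $GL_m$-module of highest weight $z^{\downarrow}-\rho$, where $z^\downarrow$ is the decreasing rearrangement of $z$.

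**(F5)** The reduced space of $X$ is $X_0\times X_1=\mathrm{Gr}(p,V_0)\times\mathrm{Gr}(q,V_1)$. Write $\mathcal R_i,\mathcal Q_i$ for the tautological bundles on $X_i$. Then, equivariantly for $GL(V_0)\times GL(V_1)$,
$$
\operatorname{gr}\mathcal O_X=\textstyle\bigwedge^\bullet\big((\mathcal R_0\otimes\mathcal Q_1^*)\oplus(\mathcal Q_0^*\otimes\mathcal R_1)\big),\qquad
\operatorname{gr}\mathcal E=\operatorname{gr}\mathcal O_X\otimes\mathbf S_\alpha(\mathcal Q_0|\mathcal Q_1)\otimes\mathbf S_\beta(\mathcal R_0^*|\mathcal R_1^*).
$$
See [Man, Ch. 4]. Since the $\mathcal J$-adic filtration is finite, vector bundles on $X$ have finite-dimensional cohomology.

### Reduction to case (1)

Parity change identifies $GL(V)$ with $GL(\Pi V)$ and $X$ with $\mathrm{Gr}(q|p,\Pi V)$. It twists the symmetric group actions by the sign character. So it transposes $\alpha$ and $\beta$ in $M$, $L$ and $\mathcal E$, up to a common parity shift. This exchanges (1) and (2) in both theorems.

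From now on we assume (1). Put
$$
d=p-q,\qquad e=(m-p)-(n-q).
$$
Then (1) says exactly that $\ell(\alpha)\le e$ and $\ell(\beta)\le d$. In particular $d,e\ge0$.

## 3. Proof of Theorem A

### 3.1. The structure sheaf

**Lemma 1.** *$G$ acts trivially on $A$.*

*Proof.* By (F5) and the Cauchy formula,
$$
\operatorname{gr}\mathcal O_X=\bigoplus_{\lambda,\nu}(\mathbf S_\nu\mathcal Q_0^*\otimes\mathbf S_\lambda\mathcal R_0)\boxtimes(\mathbf S_{\lambda^T}\mathcal Q_1^*\otimes\mathbf S_{\nu^T}\mathcal R_1).\tag{3.1}
$$
In a nonzero summand, $\nu_1\le q\le p$ and $\lambda_1\le n-q\le m-p$. The Bott sequence of the factor on $X_0$ has its first $m-p$ entries in $[p+1-\nu_1,m]$ and its last $p$ entries in $[1,p+\lambda_1]$. So all $m$ entries lie in $[1,m]$. Either two of them coincide, or they form a permutation of $\rho$.

By Bott's theorem and the Künneth formula, $GL(V_0)$ acts trivially on $H^\bullet(\operatorname{gr}\mathcal O_X)$. Being reductive, it acts trivially on $A$.

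The annihilator of $A$ in $\mathfrak g$ is therefore an ideal containing $\mathfrak{gl}(V_0)$. It contains $\mathfrak g_{\rm odd}=[\mathrm{id}_{V_0},\mathfrak g_{\rm odd}]$. Since $m\ge n$, we have $\mathfrak{gl}(V_1)\subset\mathfrak{gl}(V_0)+[\mathfrak g_{\rm odd},\mathfrak g_{\rm odd}]$. So the ideal is all of $\mathfrak g$. As $G$ is connected, it acts trivially. ∎

This proves (a). It also gives $A^0=\mathbb C$, because invariant functions on a homogeneous space are constant.

### 3.2. The Casimir element on tensors

Let $E_{ij}$ be the matrix units of $\mathfrak{gl}(W)$. The elements
$$
I_W=\sum_i E_{ii},\qquad C_W=\sum_{i,j}(-1)^{|j|}E_{ij}E_{ji}
$$
are central in $U(\mathfrak{gl}(W))$. For integers $x,y$ with $x+y=\operatorname{sdim}W$, put
$$
D_W^{x,y}=\tfrac12\big(C_W+(x-y)I_W\big),\qquad f_x(\lambda)=\sum_{(i,j)\in\lambda}(x+j-i).
$$

**Lemma 2.** *$D_W^{x,y}$ acts on $\mathbf S_{[\lambda;\mu]}W$ by the scalar $f_x(\lambda)+f_y(\mu)$. Each of its eigenvalues on the kernel of $\mathbf S_\lambda W\otimes\mathbf S_\mu W^*\to\mathbf S_{[\lambda;\mu]}W$ has the form $f_x(\lambda')+f_y(\mu')$ with $\lambda'\subsetneq\lambda$ and $\mu'\subsetneq\mu$.*

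*Proof.* Put $\Omega=\sum(-1)^{|j|}E_{ij}\otimes E_{ji}$. On a tensor product, $C_W$ acts as the sum of its actions on the factors, plus $2\Omega$ on each pair of factors. Direct computation shows:

- $C_W$ acts by $\operatorname{sdim}W$ on $W$ and on $W^*$;
- $\Omega$ is the signed flip on $W\otimes W$ and on $W^*\otimes W^*$;
- $\Omega(w_i\otimes w_j^*)=-(-1)^{|i|}\delta_{ij}\,\omega$.

So on $W^{\otimes r}\otimes(W^*)^{\otimes s}$ modulo the trace part, $D^{x,y}_W$ acts as $xr+ys$ plus the sum of all transpositions in $S_r$ and in $S_s$. Now (F3) gives the first claim. The second follows from (2.1) by induction on $|\lambda|$. ∎

### 3.3. The Casimir element on homogeneous bundles

Fix a decomposition $V=R\oplus Q$ with $\dim R=p|q$, so that $\operatorname{sdim}R=d$ and $\operatorname{sdim}Q=e$. Then $X=G/P$, where $P$ is the stabilizer of $R$. Its Lie superalgebra is $\mathfrak p=\mathfrak l\oplus\mathfrak u$, with
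$$
\mathfrak l=\mathfrak{gl}(Q)\times\mathfrak{gl}(R),\qquad \mathfrak u=\operatorname{Hom}(Q,R).
$$
Since $\mathfrak u$ lowers the eigenvalues of $I_Q$ by one, $\mathfrak uN\ne N$ for every nonzero finite-dimensional $\mathfrak p$-module $N$. Define central elements
$$
D=D_V^{e,d}\in U(\mathfrak g),\qquad D_{\mathfrak l}=D_Q^{e,0}+D_R^{0,d}\in U(\mathfrak l).
$$

The superalgebra $\mathfrak g$ acts on the local sections of any $G$-equivariant bundle. So $D$ acts on such bundles and on their cohomology, compatibly with long exact sequences.

**Lemma 3.** *We have $D\equiv D_{\mathfrak l}$ modulo $\mathfrak u\,U(\mathfrak g)$. If $N$ is a finite-dimensional irreducible $P$-module, then $D_{\mathfrak l}$ acts on $N$ by a scalar, and $D$ acts on the sheaf of sections of $G\times^PN$ by the same scalar.*

*Proof.* Let $i$ index a basis of $R$ and $j$ a basis of $Q$, so that $E_{ij}\in\mathfrak u$. Modulo $\mathfrak u\,U(\mathfrak g)$ we have $E_{ij}E_{ji}\equiv0$ and
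$$
(-1)^{|i|}E_{ji}E_{ij}\equiv(-1)^{|i|}[E_{ji},E_{ij}]=(-1)^{|i|}E_{jj}-(-1)^{|j|}E_{ii}.
$$
Summing gives $C_V\equiv C_Q+C_R+dI_Q-eI_R$. Adding $(e-d)(I_Q+I_R)$ gives $2D\equiv2D_{\mathfrak l}$.

If $N$ is irreducible, then $\mathfrak uN=0$, and $D_{\mathfrak l}$ acts by a scalar $t$ by Schur's lemma. Let $s$ be a germ of a section at the base point. Evaluation at this point is $\mathfrak p$-equivariant. So for every $u\in U(\mathfrak g)$,
$$
\operatorname{ev}\big(u(D-t)s\big)=\operatorname{ev}\big((D-t)us\big)=(D_{\mathfrak l}-t)\operatorname{ev}(us)=0.
$$
Since $\mathfrak g$ spans the tangent superspace, all Taylor coefficients of $(D-t)s$ vanish. Hence $(D-t)s=0$. The group $GL(V_0)\times GL(V_1)$ commutes with $D$ and is transitive on closed points, so the same holds on all of $X$. ∎

### 3.4. The eigenvalue gap

Let $F=\mathbf S_\alpha Q\otimes\mathbf S_\beta R^*$ be the fibre of $\mathcal E$ at the base point. By (F1) it is a nonzero irreducible $\mathfrak l$-module. We have exact sequences
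$$
0\to K\to M\to L\to0,\qquad 0\to F'\to M\to F\to0
$$
of $G$-modules and $P$-modules respectively. Put $\theta=f_e(\alpha)+f_d(\beta)$.

**Lemma 4.**

- (i) *$D$ acts by $\theta$ on $L$, and its eigenvalues on $K$ are less than $\theta$.*
- (ii) *$D_{\mathfrak l}$ acts by $\theta$ on $F$, and its eigenvalues on $F'$ are less than $\theta$.*

*Proof.* Since $\ell(\alpha)\le e$, each box $(i,j)\in\alpha$ contributes
$$
e+j-i\ge j>0\tag{3.2}
$$
to $f_e(\alpha)$. The same holds for $\beta$ and $d$. So (i) follows from Lemma 2, as does the assertion about $F$.

By (F2), the $\mathfrak l$-module $F'$ is a direct sum of modules
$$
(\mathbf S_\lambda Q\otimes\mathbf S_\tau Q^*)\otimes(\mathbf S_\mu R\otimes\mathbf S_\sigma R^*),\qquad c^\alpha_{\lambda\mu}\,c^\beta_{\sigma\tau}\ne0,\quad|\mu|+|\tau|>0.
$$
Apply Lemma 2 to $Q$ and to $R$. Each eigenvalue of $D_{\mathfrak l}$ on such a module has the form
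$$
\big(f_e(\lambda')+f_0(\mu')\big)+\big(f_d(\sigma')+f_0(\tau')\big),\tag{3.3}
$$
where each primed partition is contained in the corresponding unprimed one.

Let $\kappa(\lambda)=\sum_{(i,j)\in\lambda}j$. The dominance inequality in (F2) says that, for every $t\ge0$, the diagram $\alpha$ has at least as many boxes to the right of column $t$ as $\lambda$ and $\mu$ together. Summing over $t$ gives $\kappa(\alpha)\ge\kappa(\lambda)+\kappa(\mu)$. With (3.2) this yields
$$
f_e(\alpha)-f_e(\lambda')\ \ge\ \kappa(\alpha)-\kappa(\lambda')\ \ge\ \kappa(\mu)\ =\ |\mu|+\sum_{(i,j)\in\mu}(j-1)\ \ge\ |\mu|+f_0(\mu').
$$
In the same way $f_d(\beta)-f_d(\sigma')\ge|\tau|+f_0(\tau')$. So (3.3) is at most $\theta-|\mu|-|\tau|<\theta$. ∎

### 3.5. Conclusion

*Proof of (b).* The sequence $0\to F'\to M\to F\to0$ induces an exact sequence of equivariant bundles
$$
0\to\mathcal F'\to\mathcal O_X\otimes M\to\mathcal E\to0,
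$$
in which the surjection is the canonical one. By Lemmas 3 and 4(ii), $D$ acts on $\mathcal E$ by $\theta$. The same lemmas, applied to a composition series of $F'$, show that $\mathcal F'$ is killed by a product of operators $D-t$ with $t<\theta$.

Take generalized $\theta$-eigenspaces of $D$, denoted by a subscript $\theta$, in the long exact cohomology sequence. The terms coming from $\mathcal F'$ vanish. So the canonical map
$$
\varphi\colon A\otimes M\to H^\bullet(X,\mathcal E)
$$
restricts to an isomorphism on $(A\otimes M)_\theta$ and kills all other generalized eigenspaces.

By Lemma 1, $D$ acts on $A\otimes M$ as $1\otimes D$. By Lemma 4(i), $M=M_\theta\oplus K$, and $K$ is the sum of the other generalized eigenspaces. Hence $\varphi$ is surjective with kernel $A\otimes K$. It is graded, $A$-linear and $G$-equivariant by construction, and $M/K=L$. ∎

*Proof of (c).* We have $H^0(X,\mathcal E)=L$ because $A^0=\mathbb C$. This space is nonzero, since the surjection $M\to F$ factors through it.

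Let $N$ be a $\mathfrak g$-composition factor of $L$. By the congruence in Lemma 3, $D_{\mathfrak l}$ acts by $\theta$ on the nonzero $\mathfrak l$-module $N/\mathfrak uN$. So each $\mathfrak g$-composition factor of $L$ contributes an $\mathfrak l$-composition factor of $M$ on which $D_{\mathfrak l}$ acts by $\theta$. By Lemma 4(ii), $M$ has exactly one such factor, counted with multiplicity, namely $F$. Hence $L$ is irreducible. ∎

This completes the proof of Theorem A. Taking $p|q=\ell(\beta)|0$ shows that $\mathbf S_{[\alpha;\beta]}V$ is irreducible whenever $m-n\ge\ell(\alpha)+\ell(\beta)$, which is the full statement of [S, Theorem 4.7].

## 4. The formality clause

### 4.1. A counterexample

Take $X=\mathrm{Gr}(2|1,\mathbb C^{4|2})$ and $\alpha=\beta=(1)$. Then (1) holds, and $\mathcal E=\mathcal Q\otimes\mathcal R^*$ is the tangent bundle. By (F5), the bundle $\operatorname{gr}\mathcal E$ on $\mathrm{Gr}(2,\mathbb C^4)\times\mathbb P^1$ has the direct summand
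$$
(\mathcal Q_0\otimes\mathcal R_0^*)\otimes(\mathcal R_0\otimes\mathcal Q_1^*)\otimes(\mathcal Q_0^*\otimes\mathcal R_1)=(\operatorname{End}\mathcal Q_0\otimes\operatorname{End}\mathcal R_0)\boxtimes\mathcal O(-2).
$$
This in turn has the summand $\mathcal O\boxtimes\mathcal O(-2)$, so $H^1(\operatorname{gr}\mathcal E)\ne0$. On the other hand $A^1=0$, as shown below and in [SS]. Hence $H^1(X,\mathcal E)=A^1\otimes L=0$, and the spectral sequence does not degenerate.

### 4.2. Proof of Theorem B

Put $k=n-q$. The bundles $\mathcal Q_0,\mathcal R_0,\mathcal Q_1,\mathcal R_1$ have ranks $e+k$, $q+d$, $k$, $q$, and $m=e+n+d$. By (F2), (F5) and (3.1), $\operatorname{gr}\mathcal E$ is the direct sum of the bundles $\mathcal B_0\boxtimes\mathcal B_1$, where
$$
\begin{aligned}
\mathcal B_0&=(\mathbf S_\sigma\mathcal Q_0\otimes\mathbf S_\nu\mathcal Q_0^*)\otimes(\mathbf S_\lambda\mathcal R_0\otimes\mathbf S_\tau\mathcal R_0^*),\\
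\mathcal B_1&=(\mathbf S_{\alpha^T/\sigma^T}\mathcal Q_1\otimes\mathbf S_{\lambda^T}\mathcal Q_1^*)\otimes(\mathbf S_{\nu^T}\mathcal R_1\otimes\mathbf S_{\beta^T/\tau^T}\mathcal R_1^*).
\end{aligned}
$$
The sum runs over $\sigma\subseteq\alpha$, $\tau\subseteq\beta$, and partitions $\lambda,\nu$ with $\lambda_1\le k$ and $\nu_1\le q$.

**Sufficiency.** It is enough to show that $\operatorname{gr}\mathcal E$ has cohomology only in even degrees.

Let $\mathbf S_\gamma\mathcal Q_0\otimes\mathbf S_\eta\mathcal R_0$ be a summand of $\mathcal B_0$ with nonzero cohomology, and let $z$ be its Bott sequence. Tensoring with a polynomial representation weakly raises each entry of a highest weight, and tensoring with its dual weakly lowers each entry. Therefore
$$
\gamma_i\ge-q,\qquad\gamma_i\le0\ \text{ for }i>e,\qquad\eta_i\le k,\qquad\eta_i\ge0\ \text{ for }i\le q.
$$
So the first $e+n$ entries of $z$ are at least $d+1$, and the last $n+d$ entries are at most $d+n$. The entries are distinct, so the middle $n$ entries fill the interval $[d+1,d+n]$. It follows that the first $e$ entries exceed $d+n$ and the last $d$ entries are at most $d$. Thus
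$$
w=(z_{e+1}-d,\dots,z_{e+n}-d)
$$
is a permutation of $1,\dots,n$, and the cohomology of this summand lies in degree $\operatorname{inv}(w)$.

If $q\in\{0,n\}$, then $w$ is decreasing and $X_1$ is a point. All cohomology then lies in degree $0$.

Now suppose $\ell(\alpha)+\ell(\beta)\le1$. The duality $X\cong\mathrm{Gr}(m-p|n-q,V^*)$ exchanges $(\mathcal Q,\alpha,e,k)$ with $(\mathcal R^*,\beta,d,q)$. So we may assume $\beta=\varnothing$ and $\alpha=(r)$ with $r\ge0$. Then $\sigma=(a)$ for some $a\le r$, and $\eta=\lambda$.

The bounds on the outer entries of $z$ give $\ell(\lambda)\le q$, and $\gamma_i\ge0$ for $i\le e$. The last $q$ entries of $w$ are the numbers $\lambda_i+q+1-i$. Their complement in $[1,n]$ is $\{q+j-\lambda^T_j:1\le j\le k\}$, by [Mac, I.(1.7)]. Hence
$$
\gamma=(\gamma_1,\dots,\gamma_e,-\lambda_k^T,\dots,-\lambda_1^T),
$$
and $w$ is the Bott sequence of $\mathbf S_{\lambda^T}\mathcal Q_1^*\otimes\mathbf S_\lambda\mathcal R_1$ on $X_1$.

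The bundle $\mathbf S_\gamma\mathcal Q_0$ occurs in $\operatorname{Sym}^a\mathcal Q_0\otimes\mathbf S_\nu\mathcal Q_0^*$. Since $\gamma_1,\dots,\gamma_e\ge0$, Pieri's rule gives $\nu_j\ge\lambda_j^T\ge\nu_{j+1}$ for all $j$. Thus $\nu^T-\lambda\in\{0,1\}^q$. By Pieri's rule for exterior powers, every irreducible summand of
$$
\mathcal B_1=\textstyle\bigwedge^{r-a}\mathcal Q_1\otimes\mathbf S_{\lambda^T}\mathcal Q_1^*\otimes\mathbf S_{\nu^T}\mathcal R_1
$$
therefore has Bott sequence $w+\varepsilon$ with $\varepsilon\in\{0,1\}^n$. If this sequence has no repeated entry, its entries are in the same relative order as those of $w$. So the total cohomological degree is $2\operatorname{inv}(w)$, which is even.

**Necessity.** The case $r=0$ above shows that $A$ lies in even degrees. By Theorem A, so does $H^\bullet(X,\mathcal E)$. Suppose that $q,k\ge1$ and $\ell(\alpha)+\ell(\beta)\ge2$. It suffices to find one summand $\mathcal B_0\boxtimes\mathcal B_1$ with cohomology in an odd degree. We take $\sigma=\alpha$ and $\tau=\beta$.

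If $\alpha$ and $\beta$ are both nonempty, take $\lambda=\nu=(1)$. Then $\mathcal B_0$ has a summand $\mathbf S_{\alpha^-}\mathcal Q_0\otimes\mathbf S_{\beta^-}\mathcal R_0^*$, which has nonzero $H^0$. The bundle $\mathcal B_1=\Omega^1_{X_1}$ has nonzero $H^1$. So $H^1(\operatorname{gr}\mathcal E)\ne0$.

Otherwise we may assume, by duality, that $\beta=\varnothing$ and $\ell(\alpha)\ge2$. Take $\lambda=(k-1)$ and $\nu=(1^{k+1})$. Let $\bar\alpha\in\mathbb Z^e$ be obtained from $\alpha$ by lowering its last two nonzero parts by one. By Pieri's rule, $\mathcal B_0$ has the summand with
$$
\gamma=(\bar\alpha,0,\underbrace{-1,\dots,-1}_{k-1}),\qquad\eta=(k-1,0,\dots,0).
$$
Its Bott sequence has distinct entries, and
$$
w=(n,\ \underbrace{n-2,\dots,q}_{k-1},\ n-1,\ \underbrace{q-1,\dots,1}_{q-1})
$$
has $k-1$ inversions. The bundle $\mathcal B_1=\bigwedge^{k-1}\mathcal Q_1^*\otimes\operatorname{Sym}^{k+1}\mathcal R_1$ has Bott sequence
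$$
(n,\ \underbrace{n-2,\dots,q}_{k-1},\ n+1,\ \underbrace{q-1,\dots,1}_{q-1}),
$$
which has distinct entries and $k$ inversions. So $H^{2k-1}(\operatorname{gr}\mathcal E)\ne0$. ∎
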